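\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsthm}
\usepackage{parskip, fullpage}
\usepackage[colorlinks, breaklinks, linkcolor=blue]{hyperref}

\newcommand\CA{{\mathcal A}}
\newcommand\CP{{\mathcal P}}
\newcommand\BBC{{\mathbb C}}
\newcommand\BBK{{\mathbb K}}
\newcommand\BBR{{\mathbb R}}
\newcommand\inverse{^{-1}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\subjclass[2020]{Primary 52C35, 20F55; Secondary 05B35, 14N20}

\begin{document}

\title[On supersolvable Dunkl arrangements]
{On supersolvable Dunkl arrangements and modular elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

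\keywords{Complex reflection groups, reflection arrangements,
Dunkl arrangements, simplicial arrangements,
supersolvable arrangements, modular elements}

\begin{abstract}
Let $\CA$ be a complex hyperplane arrangement with intersection lattice
$L(\CA)$. Hoge and R\"ohrle determined when $\CA$ is supersolvable in case
$\CA$ is a reflection arrangement, and together with Amend they treated
restrictions of reflection arrangements. Both results rest on the
Shephard--Todd classification.

All these arrangements carry a Dunkl system with positive weights, in the
sense of Couwenberg, Heckman and Looijenga. We classify the supersolvable
arrangements under this hypothesis alone, with no group acting. More
generally, we determine all modular elements, of every rank, in the lattice
of such an arrangement, and also in the lattice of any simplicial
arrangement. It follows that an irreducible reflection arrangement of rank
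$\ell$ is supersolvable as soon as it has a single modular element of some
rank between $2$ and $\ell-1$. The proofs use neither the Shephard--Todd
classification nor a computer.
\end{abstract}

\maketitle

\section{Introduction}

Let $\CA = (\CA,V)$ be a central and essential hyperplane arrangement of rank
$\ell$ over $\BBR$ or $\BBC$. An element $X$ of its intersection lattice
$L(\CA)$ is \emph{modular} if $X+Y \in L(\CA)$ for all $Y \in L(\CA)$.
Following Stanley \cite{stanley}, $\CA$ is \emph{supersolvable} if some
maximal chain in $L(\CA)$ consists of modular elements. Elements of rank $0$,
$1$ and $\ell$ are always modular, so only the ranks $2, \ldots, \ell-1$ are
of interest.

For the arrangement $\CA(W)$ of a finite complex reflection group $W$, Hoge
and R\"ohrle proved the following, \cite[Thms.\ 1.2, 1.3]{HR}.

\begin{theorem}
\label{thm:HR}
Let $W$ be irreducible of rank $\ell \ge 3$. Then $\CA(W)$ is supersolvable
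exactly when $W$ is of type $A_\ell$ or $W = G(r,p,\ell)$ with $r \ge 2$ and
$p \ne r$. This happens exactly when $L(\CA(W))$ has a modular element of
rank $2$.
\end{theorem}

Amend, Hoge and R\"ohrle \cite{AHR} went on to classify the supersolvable
restrictions of reflection arrangements, and showed that the irreducible ones
are detected by a modular element of dimension $1$. Both papers proceed case
by case through the Shephard--Todd list, in part with computer assistance. In
another direction, Cuntz and M\"ucksch \cite{CM} classified the supersolvable
\emph{simplicial} arrangements. Recall that a real arrangement is simplicial
if all its chambers are simplicial cones.

In this paper we dispense with the group, and we treat modular elements of all
ranks. Call a complex arrangement $\CA$ a \emph{Dunkl arrangement} if there
are a positive definite Hermitian form on $V$ and real numbers $\kappa_H > 0$,
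for $H \in \CA$, such that for each $X \in L(\CA)$ of rank $2$ the sum
\[
\sum_{H \supseteq X} \kappa_H \pi_H
\]
commutes with each of its terms. Here $\pi_H$ is the orthogonal projection
with kernel $H$. This is the flatness condition defining the Dunkl systems of
Couwenberg, Heckman and Looijenga \cite{CHL}. Over the reals it defines the
Euclidean $\vee$-systems of Veselov \cite{veselov}. Reflection arrangements
and their restrictions are Dunkl arrangements, see Lemma \ref{lem:dunkl}. To
our knowledge Dunkl arrangements have not been classified, even in rank $3$;
compare the problem posed by de Borbon and Panov in \cite[\S 1]{dBP}. So there
is no list that one could inspect.

Three families occur in our results. Let $\mu_r$ be the group of $r$-th roots
of unity. The braid arrangement $\CA(A_\ell)$ is given by the forms $x_a-x_b$,
$0 \le a<b \le \ell$, on the quotient of $(\ell+1)$-space by the diagonal. For
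$r \ge 2$ and $0 \le j \le \ell$, the intermediate arrangement
$\CA_\ell^j(r)$ of Orlik and Solomon, cf.\ \cite[\S 6.4]{OT}, is given by
\[
x_1, \ldots, x_j \quad\text{and}\quad
x_a - \zeta x_b \quad (1 \le a<b \le \ell,\ \zeta \in \mu_r).
\]
In particular, $\CA_\ell^\ell(r) = \CA(G(r,1,\ell))$. Finally, the polygon
arrangement $\CP_n$ of rank $3$ is given by
\[
z + x\cos\tfrac{2\pi i}{n} + y \sin\tfrac{2\pi i}{n}
\quad\text{and}\quad
x\sin\tfrac{\pi i}{n} - y \cos\tfrac{\pi i}{n} \quad (0 \le i<n),
\]
and for even $n$ we put $\CP_n^+ := \CP_n \cup \{\ker z\}$. Isomorphisms of
arrangements are always meant to be linear.

\begin{theorem}
\label{thm:super}
A Dunkl arrangement is supersolvable if and only if each of its irreducible
factors of rank $\ell \ge 3$ is isomorphic to $\CA(A_\ell)$, to
$\CA_\ell^\ell(r)$ or $\CA_\ell^{\ell-1}(r)$ for some $r \ge 2$, or to
$\CP_6^+$.
\end{theorem}

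We obtain this from the following stronger result, which assumes only one
modular element.

\begin{theorem}
\label{thm:modular}
Let $\CA$ be an irreducible arrangement of rank $\ell$ which is either a Dunkl
arrangement or simplicial. Let $X \in L(\CA)$ have rank $k$, where
$2 \le k \le \ell-1$. Then $X$ is modular if and only if the pair $(\CA,X)$ is
isomorphic to one of the following:
\begin{itemize}
\item[(i)] $\CA = \CA(A_\ell)$ and $X = \{x_0 = \cdots = x_k\}$;
\item[(ii)] $\CA = \CA_\ell^j(r)$ with $r \ge 2$ and $k \le j \le \ell$, and
$X = \{x_1 = \cdots = x_k = 0\}$;
\item[(iii)] $\CA = \CP_n$ or $\CP_n^+$ with $n \ge 5$, and
$X = \{x = y = 0\}$.
\end{itemize}
If $\CA$ is a Dunkl arrangement, then only $\CP_6^+$ occurs in (iii). If $\CA$
is simplicial, then $r = 2$ in (ii).
\end{theorem}

The modular elements of a product are the direct sums of modular elements of
the factors, so this settles the reducible case as well. For reflection
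groups, the rank $2$ in Theorem \ref{thm:HR} can now be replaced by any rank.

\begin{corollary}
\label{cor:refl}
For an irreducible complex reflection group $W$ of rank $\ell \ge 3$, the
following are equivalent:
\begin{itemize}
\item[(i)] $\CA(W)$ is supersolvable;
\item[(ii)] $L(\CA(W))$ has a modular element of rank $k$ for some
$2 \le k \le \ell-1$;
\item[(iii)] $W$ is of type $A_\ell$, or $W = G(r,p,\ell)$ with $r \ge 2$ and
$p \ne r$.
\end{itemize}
\end{corollary}

\begin{corollary}
\label{cor:dim1}
An irreducible Dunkl or simplicial arrangement of rank at least $3$ is
supersolvable if and only if its lattice has a modular element of
dimension $1$.
\end{corollary}

Let us say precisely which parts of these statements were known. For
restrictions of reflection arrangements, Theorem \ref{thm:super} and Corollary
\ref{cor:dim1} are due to \cite{AHR}. That paper also names the restrictions
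realizing each isomorphism type, which we do not do here. The supersolvable
simplicial arrangements in Theorem \ref{thm:modular} are those of \cite{CM}.
Recently de Borbon, Panov and Veselov \cite{dBPV} gave a direct proof that the
arrangement of a Euclidean $\vee$-system is simplicial, and found which of the
known simplicial arrangements of rank $3$ arise in this way. Together with
\cite{CM}, this accounts for the real case of Theorem \ref{thm:super}. What is
new is the case of an arbitrary complex Dunkl arrangement, already in rank
$3$, and, for both classes, the determination of the modular elements of all
ranks without assuming supersolvability. None of the classifications just
mentioned enters our proofs. In particular, we get a proof of Theorem
\ref{thm:HR} that is independent of the Shephard--Todd classification.

Our method is to encode the hyperplanes not containing $X$ as finite point
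sets in an affine space of dimension $k$, and to show that these sets are
simplices, ``crosses'' or regular polygons. In \S \ref{sect:prelim} we set up
this language and collect the facts we need on Dunkl and simplicial
arrangements. The proofs occupy \S \ref{sect:proof}. The main step in the
complex case is the identity \eqref{eq:key}, in which two non-negative
quantities add up to zero. It settles rank $3$. The passage to higher rank is
then the same for both classes.

Our general reference for arrangements and reflection groups is \cite{OT}.

\section{Recollections and Preliminaries}
\label{sect:prelim}

\subsection{Hyperplane Arrangements}
\label{ssect:hyper}

Let $\BBK$ be $\BBR$ or $\BBC$. We work in the dual space $U = V^*$. Choosing
one defining form for each hyperplane of $\CA$ gives a finite spanning set
$\Phi \subset U$ of pairwise non-proportional vectors. We call $\Phi$ a
\emph{configuration}, its elements \emph{roots}, and the lines they span
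\emph{root lines}. A \emph{flat} is a subspace of $U$ spanned by roots, and
its rank is its dimension. Taking annihilators identifies $L(\CA)$ with the
set of flats.

A flat $G$ gives the configuration $\Phi_G := \Phi \cap G$ in $G$, which
corresponds to a localization of $\CA$. It also gives the configuration
$\Phi/G$ in $U/G$, whose root lines are the non-zero images of the root lines
of $\Phi$. This corresponds to a restriction of $\CA$. The \emph{minors} of
$\Phi$ are the configurations $\Phi_G/Q$ for flats $Q \subseteq G$. A minor of
a minor is a minor.

We say that $\Phi \neq \emptyset$ is \emph{irreducible} if there is no
decomposition $U = U_1 \oplus U_2$ with $U_1, U_2 \ne 0$ and
$\Phi \subseteq U_1 \cup U_2$. A flat $G$ is irreducible if $\Phi_G$ is. Note
that in such a decomposition, three distinct root lines in a common plane lie
in the same summand.

\subsection{Modular Elements}
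\label{ssect:modular}

In the dual language, a flat $F$ is modular if and only if $F \cap G$ is a
flat for every flat $G$. Let $F$ be a flat and let $u \in U/F$ be non-zero. We
view the coset $u$ as an affine space over $F$, and define the \emph{fiber}
\[
S(u) := \{\alpha \in u \mid \BBK\alpha \text{ is a root line}\}.
\]
This is a finite set, and $S(cu) = cS(u)$ for $c \ne 0$. The
\emph{directions} of a subset $S$ of an affine space are the lines
$\BBK(v-v')$ for distinct $v,v' \in S$. We often name a direction by a vector
$e$ spanning it, and write $S/e$ for the image of $S$ modulo $\BBK e$.

The next lemma is well known, cf.\ \cite{stanley}, \cite{brylawski}.

\begin{lemma}
\label{lem:modular}
Let $F$, $G$ and $Q$ be flats.
\begin{itemize}
\item[(i)] If $F$ is modular, then $F \cap G$ is modular in $\Phi_G$ and
$(F+Q)/Q$ is modular in $\Phi/Q$.
\item[(ii)] If $F$ is modular and $F \cap Q = 0$, then the isomorphism
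$F \to (F+Q)/Q$ induces a bijection on root lines.
\item[(iii)] If $F$ is modular, then all directions of all fibers are root
lines. The converse holds if $F$ has codimension $1$.
\end{itemize}
\end{lemma}

\begin{proof}
The first claim in (i) is clear. The second follows from
$(F+Q) \cap G' = (F \cap G') + Q$ for flats $G' \supseteq Q$. For (ii), let
$\alpha \in (F+Q) \setminus Q$ be a root. Then $F \cap (Q + \BBK\alpha)$ is a
flat of rank $1$, and it maps onto the image of $\BBK\alpha$. For (iii), if
$\alpha \ne \beta$ lie in $S(u)$, then
$\BBK(\alpha-\beta) = F \cap (\BBK\alpha + \BBK\beta)$. Conversely, if $F$ has
codimension $1$, then $F \cap G$ is spanned by the roots it contains and the
differences of elements of $S(u) \cap G$.
\end{proof}

\subsection{Dunkl Arrangements and Reflection Arrangements}
\label{ssect:dunkl}

Let $U$ carry a positive definite Hermitian form $\langle\ ,\ \rangle$, linear
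in the first variable. For a flat $G$, consider the self-adjoint operator
\[
\Omega_G := \sum_{\alpha \in \Phi_G} \langle\,\cdot\,,\alpha\rangle\,\alpha .
\]
We call $\Phi$ a \emph{Dunkl configuration} if, for each flat $P$ of rank $2$,
every root in $P$ is an eigenvector of $\Omega_P$. Scaling the root of $H$ to
have squared length $\kappa_H$, we see that Dunkl arrangements are exactly the
arrangements defined by Dunkl configurations. The following facts are due to
Couwenberg, Heckman and Looijenga \cite[\S 2]{CHL}. We include the short
proofs.

\begin{lemma}
\label{lem:dunkl}
Let $\Phi$ be a Dunkl configuration.
\begin{itemize}
\item[(i)] Every root in a flat $G$ is an eigenvector of $\Omega_G$. If $G$ is
irreducible, then $\Omega_G$ is a scalar on $G$.
\item[(ii)] If a flat of rank $2$ contains only two roots, then these are
orthogonal.
\item[(iii)] Every minor of $\Phi$ defines a Dunkl arrangement.
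\end{itemize}
Moreover, the roots of a reflection arrangement $\CA(W)$, taken of length $1$
for a $W$-invariant form, make up a Dunkl configuration.
\end{lemma}

\begin{proof}
(i). For $\alpha \in \Phi_G$ we have
\begin{equation}
\label{eq:omega}
\Omega_G\alpha = |\alpha|^2\alpha +
\sum_P \left(\Omega_P\alpha - |\alpha|^2\alpha\right),
\end{equation}
where $P$ runs over the flats of rank $2$ with $\alpha \in P \subseteq G$. So
$\Phi_G$ lies in the union of the eigenspaces of $\Omega_G$. Both claims
follow.

(ii). If $\Phi_P = \{\alpha,\beta\}$, then
$\Omega_P\alpha = |\alpha|^2\alpha + \langle\alpha,\beta\rangle\beta$.

(iii). This is clear for $\Phi_G$. For $\Phi/Q$, project the roots
orthogonally to $Q^\perp$. Replace each family of proportional non-zero images
by one vector on the same line, adding up the squared lengths. Let
$G \supseteq Q$ be a flat. By (i), $\Omega_G$ preserves every flat contained
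in $G$, and hence also $Q^\perp$. So its restriction to $Q^\perp$ is the
operator attached to the new flat $G \cap Q^\perp$. It preserves each new root
line in that flat, as these have the form $G' \cap Q^\perp$ with
$Q \subset G' \subseteq G$.

Finally, let $\alpha$ be a root of $\CA(W)$ in a flat $P$. A reflection in $W$
with root $\alpha$ permutes the root lines in $P$, so it commutes with
$\Omega_P$. Thus $\Omega_P$ preserves its eigenspace $\BBC\alpha$.
\end{proof}

\subsection{Simplicial Arrangements}
\label{ssect:simplicial}

Minors of simplicial arrangements are simplicial, see \cite[\S 2]{CM}. We need
one more known property, cf.\ \cite{CM}.

\begin{lemma}
\label{lem:simp-irred}
Restrictions of an irreducible simplicial arrangement to non-zero elements of
its lattice are irreducible.
\end{lemma}

\begin{proof}
By induction it suffices to treat $\Phi/\BBR e$ for a root $e$. If this is
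reducible, then $\Phi \subseteq U_1 \cup U_2$ for flats $U_i$ of rank at least
$2$ with $U_1 + U_2 = U$ and $U_1 \cap U_2 = \BBR e$. Each $U_i$ is
irreducible, since a summand not containing $e$ would split off from $\Phi$.
The arrangement induced by $\Phi$ on the affine hyperplane $e = 1$ is the
product of the two affine arrangements obtained in the same way from
$\Phi_{U_1}$ and $\Phi_{U_2}$. Each of these has a bounded chamber. Indeed,
the number of bounded chambers is the beta invariant of the matroid of
$\Phi_{U_i}$ by \cite{zaslavsky}, and this is positive for a connected matroid
by \cite{crapo}. A product of two polytopes of positive dimension is not a
simplex, so $\Phi$ has a chamber that is not simplicial.
\end{proof}

We also use a theorem of Jamison \cite{jamison}.

\begin{theorem}
\label{thm:jamison}
A set of $n \ge 3$ points in $\BBR^2$ with no three points collinear and with
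exactly $n$ directions is an affine image of the vertex set of a regular
$n$-gon.
\end{theorem}

\subsection{Standard Sets}
\label{ssect:standard}

\begin{defn}
\label{def:standard}
A subset $S$ of an affine space of dimension $k \ge 2$ over $\BBK$ is
\emph{standard} if it is one of the following, where $o$ is a point and
$f_1, \ldots, f_k$ is a basis of the underlying vector space.
\begin{itemize}
\item[(i)] A \emph{simplex}: $k+1$ affinely independent points.
\item[(ii)] A \emph{cross of order $r \ge 2$}: the points $o + \zeta f_i$ for
$1 \le i \le k$ and $\zeta \in \mu_r$, with or without $o$. The lines
$o + \BBK f_i$ are its \emph{axes}. If $\BBK = \BBR$, then $r = 2$.
\item[(iii)] An \emph{$n$-gon}, where $k = 2$ and $n \ge 5$: the points
$o + \cos(2\pi i/n) f_1 + \sin(2\pi i/n) f_2$ for $0 \le i < n$. If $n$ is
even, then $o$ may be added.
\end{itemize}
The \emph{center} of $S$ is its barycenter, which is $o$ in (ii) and (iii). We
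say that $S$ is \emph{centered} if it contains its center, and we write
$S^\circ$ for $S$ with the center removed.
\end{defn}

A \emph{secant} of $S$ is a line containing at least two of its points.

\begin{lemma}
\label{lem:standard}
Let $S$ be standard and not a simplex. In (i)--(iii), let $k = 2$.
\begin{itemize}
\item[(i)] If a secant has no other secant parallel to it, then $S$ is a cross
and the secant is an axis.
\item[(ii)] Let $\Lambda$ be a line with at least three points of $S$. Then
every other secant parallel to $\Lambda$ has exactly two points of $S$, and if
there is one such secant, then there are at least two.
\item[(iii)] $S$ has at least four directions. Each direction $e$ satisfies
$|S/e| \ge 3$, unless $S$ consists of the four vertices of a parallelogram and
$e$ is parallel to a side.
\item[(iv)] Every point of $S$ lies on a secant which has at least three
points of $S$ or is parallel to another secant.
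\end{itemize}
\end{lemma}

\begin{proof}
A planar cross of order $r$ has $r+2$ directions. In the direction of an axis,
the lines meeting $S$ are the axis and $r$ lines with one point each. In any
other direction they are $r$ lines with two points each, and one more line
with a single point if $S$ is centered. An $n$-gon has $n$ directions. In each
of them at least three lines meet $S$, and at least two of these are secants.
Its only lines with three points are the main diagonals in the centered case,
and these have a parallel chord on either side. This gives (i)--(iii), and
(iv) for $k = 2$. For a cross with $k>2$, apply (iv) in the plane of two axes.
\end{proof}

\begin{lemma}
\label{lem:rigid}
Let $T \subseteq S$ be standard sets in the same affine space, with the same
directions. Then $T^\circ = S^\circ$.
\end{lemma}

\begin{proof}
A simplex, a cross of order $r$ and an $n$-gon have $k + \binom k2$,
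$k + r\binom k2$ and $n$ directions, respectively. An $n$-gon does not lie on
two lines, so it is not contained in a cross. A cross of order $r \ge 3$ has
three points on a complex line that are not on a real line, so it is not
contained in an $n$-gon. Hence $S$ and $T$ are of the same kind, with the same
$r$ or $n$, and $|T^\circ| = |S^\circ|$. If $T^\circ \ne S^\circ$, then
$T^\circ$ contains the center of $S$ and all but one point of $S^\circ$. So it
contains $r+1$ collinear points in the case of crosses, and three in the case
of $n$-gons. Neither is possible.
\end{proof}

\section{Proofs of Theorems \ref{thm:super} and \ref{thm:modular}}
\label{sect:proof}

We begin by isolating the two properties on which the argument depends.

\begin{defn}
\label{def:adm}
A configuration is \emph{admissible} if each of its irreducible minors $\Psi$
satisfies the following.
\begin{itemize}
\item[(A1)] If $G$ is a proper flat of $\Psi$ and $e \in G$ is a root, then
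$e$ lies in the span of two roots outside $G$.
\item[(A2)] If $\Psi$ has rank $3$, then the fibers of any modular flat of
rank $2$ are standard.
\end{itemize}
\end{defn}

\begin{lemma}
\label{lem:fiber}
Suppose that all irreducible minors of $\Phi$ satisfy (A1).
\begin{itemize}
\item[(i)] If $\Phi$ is irreducible, then it is not contained in the union of
two proper subspaces. Moreover, $\Phi/Q$ is then irreducible for each proper
flat $Q$, and each non-zero modular flat is irreducible.
\item[(ii)] Let $F$ be an irreducible modular flat and let $|S(u)| \ge 2$.
Then the flat $G$ spanned by $F$ and $S(u)$ is irreducible, and the directions
of $S(u)$ are exactly the root lines in $F$. In particular, $S(u)$ spans the
affine space $u$.
\end{itemize}
\end{lemma}

\begin{proof}
(i). By (A1), the roots outside a proper flat span $U$. This gives the first
claim. A decomposition of $\Phi/Q$ would pull back to two proper subspaces
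covering $\Phi$. If $F$ is modular, choose a flat $Q$ with $U = F \oplus Q$.
Then $\Phi_F$ and $\Phi/Q$ have the same root lines, by Lemma
\ref{lem:modular}(ii).

(ii). For $\alpha \ne \beta$ in $S(u)$, the vectors $\alpha$, $\beta$ and
$\alpha - \beta \in F$ span three coplanar root lines. So in a decomposition
of $\Phi_G$, the summand containing $F$ also contains $\alpha$, and equals
$G$. Now apply (A1) to $F \subset G$. Each root in $F$ lies in the span of two
elements of $S(u)$, and hence is proportional to their difference. The reverse
inclusion is Lemma \ref{lem:modular}(iii).
\end{proof}

If $\Phi$ is irreducible and $F \neq 0$ is modular of codimension $1$, then
$|S(u)| \ge 2$ by (A1), so part (ii) applies.

\begin{lemma}
\label{lem:A1}
Irreducible Dunkl arrangements and irreducible simplicial arrangements satisfy
(A1).
\end{lemma}

\begin{proof}
Let $G$ be a proper flat and let $e \in \Phi_G$.

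(i). Let $\Phi$ be a Dunkl configuration. Let $E$ be the orthogonal complement
of $\Phi \setminus G$. It is the kernel of $\Omega_U - \Omega_G$. By Lemma
\ref{lem:dunkl}(i), the roots in $G$ are eigenvectors of this self-adjoint
operator, so $\Phi \subseteq E \cup E^\perp$. As $\Phi$ is irreducible,
$E = 0$. Thus some root $\alpha \notin G$ is not orthogonal to $e$. By Lemma
\ref{lem:dunkl}(ii), the plane spanned by $e$ and $\alpha$ contains a third
root $\beta$. Then $\beta \notin G$, and $e$ is in the span of $\alpha$ and
$\beta$.

(ii). Let $\CA$ be simplicial. Enlarging $G$, we may assume that it is the
annihilator of a line $\BBR x \in L(\CA)$. Then $x \in H := \ker e$. Suppose
that (A1) fails. Then for each $H' \in \CA$ with $x \notin H'$, no third
hyperplane contains $H \cap H'$, as such a hyperplane would also miss $x$.

Choose $z \in H$ generic. The line $z + \BBR x$ runs through chambers
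$K_0, \ldots, K_q$ of the restriction of $\CA$ to $H$, in the direction of
$x$. It passes from one to the next at a point lying on $H$, on one hyperplane
$H'$ with $x \notin H'$, and on no other member of $\CA$. Let $C_i$ be the
closed chamber of $\CA$ on the side $e \ge 0$ which has the closure of $K_i$
as a facet. It has exactly one extreme ray outside $H$. Now $C_i$ and
$C_{i+1}$ share a facet that is not contained in $H$, so this ray
$\BBR_{\ge 0}\,y$ is the same for all $i$.

Since $-x, y \in C_0$ and $x,y \in C_q$, every root $\alpha$ satisfies
$\alpha(x)\alpha(y) = 0$. Also, $x$ and $y$ lie on extreme rays of the
simplicial cone $C_q$, so $Y = \BBR x + \BBR y$ belongs to $L(\CA)$. The
restriction of $\CA$ to $Y$ consists of the two lines $\BBR x$ and $\BBR y$.
This contradicts Lemma \ref{lem:simp-irred}.
\end{proof}

Both classes are closed under taking minors, so Lemma \ref{lem:fiber} is now
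available for them. We turn to (A2). Up to lattice isomorphism, the next lemma
amounts to the rank $3$ case of \cite{CM}. Our proof uses the
rotating-direction method of Goodman and Pollack \cite{GP}, familiar from
\cite{ungar}.

\begin{lemma}
\label{lem:simp3}
Irreducible simplicial arrangements satisfy (A2).
\end{lemma}

\begin{proof}
Let $F$ be modular of rank $2$ in an irreducible simplicial configuration of
rank $3$. Translate a fiber to a subset $S$ of $F$, and let $N = |S|$. By
Lemma \ref{lem:fiber}, $S$ spans the plane $F$ affinely, and its $m \ge 3$
directions are the root lines in $F$. In coordinates
$(\xi,t) \in F^* \times \BBR$, the hyperplanes are $\xi(e) = 0$ for
$e \in \Phi_F$, and $t + \xi(v) = 0$ for $v \in S$.

The former cut $F^*$ into $2m$ sectors. For $\xi$ in an open sector, order $S$
so that $\xi(v_1) < \cdots < \xi(v_N)$. The chamber
$-\xi(v_{i+1}) < t < -\xi(v_i)$ over this sector has only three walls. Hence
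$\xi(v_{i+1}-v_i)$ vanishes on exactly one of the two rays bounding the
sector, and we assign the \emph{gap} $i$ to that ray. When $\xi$ crosses a ray
$\xi(e) = 0$, the points on each secant of direction $e$ form a \emph{block}
of consecutive positions, and each block is reversed. So the set of gaps
assigned to a ray is the same on both of its sides. Consequently there is a
partition $\{1, \ldots, N-1\} = I \sqcup J$ such that successive rays carry
$I$ and $J$ alternately. Any $m$ successive crossings reverse the order, and
exchange each pair of points exactly once.

An interior position of an $I$-block is fixed by the $J$-crossings, and vice
versa. Two points in the interior of one block would therefore be exchanged at
every second crossing, which is impossible as $m \ge 3$. So blocks have at
most three points. The middle point of a block of three never moves, so it
occupies the position $(N+1)/2$. Thus there is at most one such point $o$.

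Remove $o$ if it exists, and let $n$ be the number of remaining points. No
three of them are collinear, and any two successive crossings exchange $n-1$
pairs of them. A full turn gives $m(n-1) = n(n-1)$, so $m = n$. Every crossing
exchanges some pair, so these $n$ points have exactly $n$ directions. By
Theorem \ref{thm:jamison}, they form an affinely regular polygon. If $o$
exists, then $n$ is even, and $o$ lies on at least two chords with equally
many vertices on both sides. These are main diagonals, so $o$ is the center.
For $n = 3$ we get a simplex, for $n = 4$ a cross of order $2$, and otherwise
an $n$-gon.
\end{proof}

There is no ordering to exploit over $\BBC$. We use second moments instead.

\begin{lemma}
\label{lem:dunkl3}
Irreducible Dunkl arrangements satisfy (A2). If the fiber in question is an
$n$-gon, then it is a centered hexagon.
\end{lemma}

\begin{proof}
Let $\Phi$ be an irreducible Dunkl configuration of rank $3$, scaled so that
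$\Omega_U$ is the identity, and let $F$ be modular of rank $2$. Choose a unit
vector $u \perp F$. The roots outside $F$ are $c_v(u+v)$, where $v$ runs over
a set $S \subset F$ which is a translate of a fiber. Put $w_v := |c_v|^2 > 0$.
By Lemma \ref{lem:fiber}, $F$ is irreducible, $S$ spans $F$ affinely, and the
$m$ directions of $S$ are the root lines in $F$. Since $\Omega_U u = u$ and
$\Omega_F$ is a scalar on $F$, there is a real number $\lambda$ such that
\begin{equation}
\label{eq:moments}
\sum_{v \in S} w_v v = 0 \quad\text{and}\quad
\sum_{v \in S} w_v |\langle f,v\rangle|^2 = \lambda |f|^2
\quad\text{for all } f \in F.
\end{equation}
With $a_v := w_v|v|^2$, it follows that $\sum_v a_v = 2\lambda$.

Let $\Lambda$ range over the affine lines in $F$ which meet $S$ and are
parallel to a root. Let $p_\Lambda$ be the point of $\Lambda$ nearest to $0$,
and put
\[
n_\Lambda := |\Lambda \cap S|, \qquad
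w_\Lambda := \sum_{v \in \Lambda \cap S} w_v, \qquad
a_\Lambda := w_\Lambda |p_\Lambda|^2 .
\]
Let $\Lambda$ be parallel to the root $e$. The flat $P$ with orthogonal basis
$e$, $u + p_\Lambda$ contains exactly the roots $e$ and $c_v(u+v)$ for
$v \in \Lambda \cap S$. As $e$ is an eigenvector of $\Omega_P$, the
$u$-component $\sum_{v \in \Lambda \cap S} w_v\langle e,v\rangle$ of
$\Omega_P e$ vanishes. That is,
\begin{equation}
\label{eq:centroid}
\sum_{v \in \Lambda \cap S} w_v v = w_\Lambda p_\Lambda .
\end{equation}
If $n_\Lambda \ge 2$, then $\Omega_P$ is a scalar on $P$. Comparing its
eigenvalues on the two basis vectors, we get
\begin{equation}
\label{eq:length}
|e|^2 = w_\Lambda\left(1 + |p_\Lambda|^2\right) -
\sum_{v \in \Lambda \cap S} w_v |v - p_\Lambda|^2 .
\end{equation}

Fix $v \in S$. The $m$ lines $\Lambda$ through $v$ cover each other point of
$S$ once. So \eqref{eq:moments} and \eqref{eq:centroid} give
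$\sum_{\Lambda \ni v} w_\Lambda p_\Lambda = (m-1)w_v v$. Since
$\langle p_\Lambda, v\rangle = |p_\Lambda|^2$, pairing with $v$ yields
$\sum_{\Lambda \ni v} a_\Lambda = (m-1)a_v$. Summing over $v$, we find
\[
\sum_\Lambda n_\Lambda a_\Lambda = 2\lambda(m-1).
\]
On the other hand, take a unit vector $f \perp e$ in \eqref{eq:moments}. This
shows that the $a_\Lambda$ with $\Lambda$ parallel to $e$ add up to $\lambda$.
Hence $\sum_\Lambda a_\Lambda = \lambda m$, and so
$\sum_\Lambda (n_\Lambda - 2)a_\Lambda = -2\lambda = -\sum_v a_v$. We rewrite
this as
\begin{equation}
\label{eq:key}
\sum_{n_\Lambda \ge 3} (n_\Lambda - 2)\,a_\Lambda \; + \;
\Big(\sum_{v \in S} a_v - \sum_{n_\Lambda = 1} a_\Lambda\Big) = 0 .
\end{equation}
If $\Lambda \cap S = \{v\}$, then $p_\Lambda = v$ by \eqref{eq:centroid}. So
$a_\Lambda = a_v$, and the direction of $\Lambda$ is orthogonal to $v$. For
$v \ne 0$ there is at most one such line. Hence both terms of \eqref{eq:key}
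are non-negative, and both vanish. We conclude that \emph{every line with at
least three points of $S$ passes through $0$}.

Thus, if $v,v' \in S$ are linearly independent, the line joining them has no
further point of $S$. By \eqref{eq:centroid}, $w_v v + w_{v'}v'$ is orthogonal
to $v - v'$, that is,
\begin{equation}
\label{eq:pair}
a_v - a_{v'} = w_v\langle v,v'\rangle - w_{v'}\langle v',v\rangle .
\end{equation}
Taking imaginary parts shows that $\langle v,v'\rangle$ is real. There are two
cases.

(i). Suppose that any two linearly independent elements of $S$ are orthogonal.
Then $S \setminus \{0\} = M_1 f_1 \cup M_2 f_2$ for an orthonormal basis
$f_1, f_2$ and non-empty sets $M_1, M_2 \subset \BBC^\times$. Let $x \in M_1$
and $y \in M_2$. No non-zero point of $S$ is orthogonal to the direction
$xf_1 - yf_2$. So the line of this direction through any such point contains a
second point of $S$. This says that $x\inverse M_1 = y\inverse M_2$. Hence
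$x\inverse M_1$ does not depend on $x \in M_1$, and is therefore a finite
subgroup $\mu_r$ of $\BBC^\times$. By \eqref{eq:moments}, $r \ge 2$. So $S$ is
a cross.

(ii). Suppose that $v_1, v_2 \in S$ are linearly independent and not
orthogonal. Then $S \subset F_\BBR := \BBR v_1 + \BBR v_2$. Indeed, a point of
$S$ outside $\BBC v_1 \cup \BBC v_2$ has real inner products with $v_1$ and
$v_2$. For a point $cv_1$ or $cv_2$ of $S$, the number
$c\langle v_1,v_2\rangle$ is real, and so is $c$. After multiplying the roots
by scalars of modulus $1$, we may thus regard $\Phi$ as a configuration in the
Euclidean space $\BBR u \oplus F_\BBR$.

This real arrangement is simplicial, cf.\ \cite{dBPV}. To see this, suppose
that a chamber has an obtuse dihedral angle. Then, up to sign, the roots of
the corresponding flat $P$ of rank $2$ lie in a sector of angle less than
$\pi/2$. So no two of them are orthogonal, and
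$\langle\Omega_P f,f\rangle$ is larger for a unit vector $f$ on the bisector
than for one in $P$ orthogonal to it. This contradicts Lemma \ref{lem:dunkl}.
A convex spherical $q$-gon has angle sum greater than $(q-2)\pi$, so one
without obtuse angles is a triangle. Lemma \ref{lem:simp3} now shows that $S$
is standard.

Finally, let $S$ be an $n$-gon, with vertices on the ellipse
$v(\theta) = o + \cos\theta\, f_1 + \sin\theta\, f_2$. The tangent at a vertex
is parallel to the chord joining the two neighboring vertices, and contains no
other point of $S$. By \eqref{eq:centroid}, it is orthogonal to that vertex.
So the trigonometric polynomial $|v(\theta)|^2$, of degree at most $2$, has at
least $n \ge 5$ critical points, and hence is a constant $R^2$. Thus $S$ is a
regular polygon with center $0$. By \eqref{eq:pair}, adjacent vertices have
the same weight $w$. For a chord with central angle $\theta$ and with only two
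points of $S$, equation \eqref{eq:length} reads
$|e|^2 = 2w(1 + R^2\cos\theta)$. A side, with $\theta = 2\pi/n$, is parallel
to a chord with $\theta = 6\pi/n$, and the two cosines differ for $n \ge 5$.
So the latter chord has a third point of $S$. This must be the center, and
$n = 6$.
\end{proof}

By Lemmas \ref{lem:A1}, \ref{lem:simp3} and \ref{lem:dunkl3}, Dunkl
arrangements and simplicial arrangements are admissible. Next we determine the
fibers in all dimensions. By an \emph{admissible set} of dimension $k \ge 1$
we mean a fiber of a modular flat of rank $k$ in an irreducible admissible
configuration of rank $k+1$.

\begin{lemma}
\label{lem:sections}
Let $S$ be an admissible set of dimension $k \ge 2$.
\begin{itemize}
\item[(i)] For each direction $e$ of $S$, the set $S/e$ is admissible of
dimension $k-1$.
\item[(ii)] Let $\Pi$ be an affine subspace spanned by at least two points of
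$S$. Let $\Pi'$ be a translate of $\Pi$ with $|S \cap \Pi'| \ge 2$. Then
$S \cap \Pi'$ is an admissible set, it spans $\Pi'$, and it has the same
directions as $S \cap \Pi$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S$ be a fiber of $F$ in $\Phi$. For (i), $S/e$ is a fiber of $F/\BBK e$
in $\Phi/\BBK e$, and we apply Lemmas \ref{lem:modular}(i) and
\ref{lem:fiber}(i).

For (ii), let $v_0, \ldots, v_d \in S$ be an affine basis of $\Pi$. The
differences $v_i - v_j$ span root lines, so their span $P$ is an irreducible
flat. The linear span $G$ of $\Pi'$ is a flat with $F \cap G = P$. Hence $P$
is modular in $\Phi_G$, and $S \cap \Pi'$ is one of its fibers. By Lemma
\ref{lem:fiber}(ii), $G$ is irreducible and the directions of $S \cap \Pi'$
are the root lines in $P$. The same holds for $\Pi$ in place of $\Pi'$.
\end{proof}

\begin{proposition}
\label{prop:standard}
Every admissible set $S$ of dimension $k \ge 2$ is standard.
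\end{proposition}

\begin{proof}
For $k = 2$ this is (A2). Let $k \ge 3$. By induction and Lemma
\ref{lem:sections}, $S/e$ is standard for each direction $e$ of $S$, and so is
$S \cap \Pi$ for each plane $\Pi$ spanned by points of $S$.

(i). Suppose that all these planes meet $S$ in just three points. Then no
three points of $S$ are collinear and no two secants are parallel. Choose
$v \ne v'$ in $S$, let $e = v - v'$, and let $q$ be the image of $v$ in $S/e$.
Then $|S/e| = |S| - 1$. A secant of $S/e$ through $q$ is the image of a plane
spanned by $v$, $v'$ and a third point of $S$, so it has only two points of
$S/e$. A second secant parallel to it would, by Lemma \ref{lem:sections}(ii),
produce a second secant of $S$ of direction $e$. So $S/e$ is a simplex, by
Lemma \ref{lem:standard}(iv). Thus $|S| = k+1$, and $S$ is a simplex.

From now on, let $\Pi$ be a plane spanned by $T := S \cap \Pi$, with
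$|T| \ge 4$.

(ii). Let $k = 3$. We show that $T$ and $S$ are crosses of the same order and
with the same center. Call the non-empty intersections of $S$ with translates
of $\Pi$ \emph{layers}. By Lemma \ref{lem:sections}(ii), a layer is either a
point or a standard set with the same directions as $T$, and in that case it
is not a triangle. For a direction $e$ of $T$, distinct layers map into
distinct parallel lines of the plane containing $S/e$. By Lemma
\ref{lem:standard}(iii), $T$ has a direction $e_0$ with $|T/e_0| \ge 3$.

Suppose that a layer other than $T$ has more than one point. Lemma
\ref{lem:standard}(ii), applied to $S/e_0$, gives two layers $T', T''$ with
$|T'/e_0| = |T''/e_0| = 2$. By Lemma \ref{lem:standard}(iii), both are
parallelograms with a side of direction $e_0$. Each has its diagonals in two
of the three remaining directions, so they have a diagonal direction $g$ in
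common. Then $S/g$ has two parallel lines with three points each, contrary to
Lemma \ref{lem:standard}(ii).

So each point of $Z := S \setminus T$ is a layer. Let $r = |Z|$. For each
direction $e$ of $T$, Lemma \ref{lem:standard}(i) shows that either $S/e$ is a
triangle and $r = 1$, or $S/e$ is a cross of order $r$ with axis $\Pi/e$. The
second alternative holds for $e_0$, and hence for every $e$. The barycenter of
$Z$ maps to the center of $S/e$, so it lies in $\Pi$. Take it as the origin.

Let $z \in Z$ and $\zeta \in \mu_r$. Modulo each $e$, the vector $\zeta z$ is
congruent to a point of $Z$. This point lies in $\zeta z + \Pi$, so it does
not depend on $e$. Using two directions, we see that it equals $\zeta z$. Thus
$Z = \mu_r z$.

Moreover, for each $e$ the non-zero points of $T/e$ form one $\mu_r$-orbit. A
real line contains at most three points of $\mu_r \cup \{0\}$, and if it
contains three, then they are equally spaced. The projection of an $n$-gon
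along a shortest diagonal contains an affine copy of
$\{\cos(2\pi i/n) \mid 0 \le i < n\}$. This set has at least four points if
$n \ge 6$, and three unequally spaced points if $n = 5$. So $T$ is not an
$n$-gon, and is a cross. Project $T$ along each of its two axes and compare
barycenters. This shows that its center is $0$, and then that its order is
$r$. The claim follows.

(iii). Let $k \ge 4$. Apply (ii) to the points of $S$ in the affine span of
$\Pi$ and $v$, for each $v \in S \setminus T$. We find that $T$ is a cross,
say of order $r$, and we take its center as the origin. We also find that
$S \cap \BBK v \setminus \{0\} = \mu_r v$ for all $v \in S \setminus \{0\}$.
Call these lines $\BBK v$ the axes of $S$.

The plane spanned by two axes has at least four points of $S$. So it meets $S$
in a cross, by the argument just given for $\Pi$. This cross is
$\mu_r$-stable, so its center is $0$. Hence no three axes are coplanar. If $e$
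spans an axis, then the other axes therefore remain distinct in $S/e$. The
standard set $S/e$ has dimension $k-1 \ge 3$, is $\mu_r$-stable and contains
its barycenter $0$. So it is a cross with center $0$ and $k-1$ axes. Thus $S$
has exactly $k$ axes. They span, so $S$ is a cross.
\end{proof}

It remains to see how the different fibers of a modular flat fit together.

\begin{lemma}
\label{lem:frame}
Let $\Phi$ be irreducible and admissible of rank $\ell$, and let $F$ be
modular of rank $k$, where $2 \le k \le \ell-1$. Then there are a basis
$b_{k+1}, \ldots, b_\ell$ of a complement of $F$, and standard sets
$T_{k+1}, \ldots, T_\ell \subset F$ with center $0$, such that the following
hold.
\begin{itemize}
\item[(i)] $b_a + T_a$ is a fiber, and the directions of $T_a$ are the root
lines in $F$.
\item[(ii)] Every root line outside $F$ which meets none of these fibers is
spanned by a vector $b_a - cb_{a'}$, where $a \ne a'$ and
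$T_a^\circ = cT_{a'}^\circ$.
\item[(iii)] Let $a \ne a'$, and let $\Lambda$ and $\Lambda'$ be secants of
$T_a$ and $T_{a'}$ of the same direction. Then $\Lambda = c\Lambda'$ for some
$c \neq 0$ such that $b_a - cb_{a'}$ spans a root line.
\end{itemize}
\end{lemma}

\begin{proof}
Call a root line $\BBK u$ of $\Phi/F$ \emph{thick} if $|S(u)| \ge 2$. In that
case $S(u)$ is standard and its directions are the root lines in $F$, by Lemma
\ref{lem:fiber} and Proposition \ref{prop:standard}.

The thick lines span $U/F$. Otherwise $F$ and their fibers span a proper flat
$G$. By (A1), a root in $F$ is in the span of two roots outside $G$. These two
roots are proportional modulo $F$, so they give a thick line outside $G/F$, a
contradiction.

Now let $u_1 + \cdots + u_s = 0$, with $s \ge 3$, be a minimal linear
dependence among vectors spanning root lines of $\Phi/F$. Suppose that
$\BBK u_1$ and $\BBK u_2$ are thick. We claim that
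\begin{equation}
\label{eq:circuit}
S(u_1)^\circ + \alpha_3 + \cdots + \alpha_s = -S(u_2)^\circ
\quad\text{for all choices of } \alpha_i \in S(u_i).
\end{equation}
Let $Q$ be the flat spanned by $\alpha_3, \ldots, \alpha_s$. By minimality,
$F \cap Q = 0$, and $u_1$ and $-u_2$ have the same non-zero image in
$U/(F+Q)$. Let $\overline S$ be the corresponding fiber of the modular flat
$(F+Q)/Q$ in $\Phi/Q$. It contains the images of $S(u_1)$ and $-S(u_2)$. By
Lemmas \ref{lem:modular}(ii) and \ref{lem:fiber} and Proposition
\ref{prop:standard}, it is standard and has the same directions as these
images. So both sides of \eqref{eq:circuit} map onto $\overline S{}^\circ$, by
Lemma \ref{lem:rigid}. Both sides lie in the coset $-u_2$, on which the
projection to $U/Q$ is injective. This proves \eqref{eq:circuit}.

Taking barycenters in \eqref{eq:circuit}, we see that
$\alpha_3 + \cdots + \alpha_s$ does not depend on the choices. So none of
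$\BBK u_3, \ldots, \BBK u_s$ is thick. In other words, a minimal dependence
involves at most two thick lines. Hence the thick lines are spanned by the
members of a basis of $U/F$. Let $b_{k+1}, \ldots, b_\ell$ be the centers of
the corresponding fibers, and write these fibers as $b_a + T_a$. This gives
(i).

It also follows that any other root line of $\Phi/F$ involves exactly two
members of this basis. So a root line as in (ii) is spanned by a vector
$\gamma \equiv b_a - cb_{a'}$ modulo $F$, with $c \ne 0$. By
\eqref{eq:circuit}, $b_a + T_a^\circ - \gamma = cb_{a'} + cT_{a'}^\circ$.
Comparing barycenters gives (ii).

For (iii), let $e$ be the root parallel to $\Lambda$ and $\Lambda'$. Let $P$
and $P'$ be the planes spanned linearly by $b_a + \Lambda$ and
$b_{a'} + \Lambda'$. Each contains $e$ and at least two more roots, so $P+P'$
is an irreducible flat of rank $3$. By Lemma \ref{lem:fiber}(i), it contains a
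root outside $P \cup P'$. Up to a scalar, this root is
$(b_a + p) - c(b_{a'} + p') + te$ with $p \in \Lambda$, $p' \in \Lambda'$ and
$c \ne 0$. By (ii), $p - cp' + te = 0$. So $\Lambda = c\Lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modular}]
Let $X$ be modular and let $F$ be its annihilator. Since $\CA$ is admissible,
Lemma \ref{lem:frame} applies. Any two of the sets $T_a$ have secants of the
same direction. So by parts (ii) and (iii) of that lemma, the sets $T_a^\circ$
are scalar multiples of each other. Rescaling the pairs $(b_a,T_a)$, we may
assume that they all equal one set $T$. Then $cT = T$ whenever
$b_a - cb_{a'}$ spans a root line and $c \ne 0$.

(i). Let $T = \{t_0, \ldots, t_k\}$ be a simplex. Its center $0$ lies on no
secant, so $cT = T$ forces $c = 1$. The root lines are thus spanned by all
the vectors $t_i - t_{i'}$, $b_a + t_i$ and $b_a - b_{a'}$. These are the
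differences of the $\ell+1$ affinely independent points
$t_0, \ldots, t_k, -b_{k+1}, \ldots, -b_\ell$. So $(\CA,X)$ is as in (i).

(ii). Let $T = \mu_r x_1 \cup \cdots \cup \mu_r x_k$ be a cross. Then $cT = T$
forces $c \in \mu_r$. Conversely, let $c \in \mu_r$ and $a \neq a'$. Let
$\Lambda'$ be the secant through $x_1$ and $x_2$, and let
$\Lambda = c\Lambda'$. As $0 \notin \Lambda'$, no other scalar maps $\Lambda'$
to $\Lambda$. So $b_a - cb_{a'}$ spans a root line, by Lemma
\ref{lem:frame}(iii). Put $x_a := -b_a$ for $a > k$. Then the root lines are
spanned by all $x_a - \zeta x_{a'}$ with $1 \le a < a' \le \ell$ and
$\zeta \in \mu_r$, by $x_1, \ldots, x_k$, and by those $x_a$ for which $T_a$
is centered. After renumbering, $(\CA,X)$ is as in (ii). If $\CA$ is
simplicial, then $\BBK = \BBR$ and $r = 2$.

(iii). Let $T$ be an $n$-gon, so that $k = 2$. Let $\Lambda$ be the secant
through a side, and let $\Lambda'$ be the parallel secant through the two
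neighboring vertices. The lengths of these two chords have ratio
$1 + 2\cos(2\pi/n) > 1$. If $\ell \ge 4$, then Lemma \ref{lem:frame}(iii)
gives a scalar $c$ with $c\Lambda' = \Lambda$ and $cT = T$. Then $|c| = 1$ and
$c$ maps one chord onto the other, a contradiction. So $\ell = 3$, and
$(\CA,X)$ is as in (iii). For a Dunkl arrangement only $\CP_6^+$ is possible,
by Lemma \ref{lem:dunkl3}.

Conversely, in case (iii), $X$ is modular by Lemma \ref{lem:modular}(iii). In
cases (i) and (ii) we argue as in the proof of \cite[Thm.\ 1.2]{HR}. A
subspace $Y \in L(\CA)$ is given by setting some coordinates to zero (none in
case (i)) and splitting the others into blocks, within which they agree up to
fixed roots of unity. Then $X+Y$ is defined by those equations $x_a = 0$ and
$x_a = \zeta x_{a'}$ which hold on $Y$ and have all indices at most $k$. These
are equations of hyperplanes in $\CA$, because $k \le j$ in case (ii). So
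$X + Y \in L(\CA)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:super} and Corollary \ref{cor:dim1}]
Let $\CA$ be an irreducible Dunkl or simplicial arrangement of rank
$\ell \ge 3$. If $\CA$ is supersolvable, then it has a modular element of rank
$\ell-1$. If it has such an element, then by Theorem \ref{thm:modular} it is
isomorphic to $\CA(A_\ell)$, $\CA_\ell^{\ell}(r)$, $\CA_\ell^{\ell-1}(r)$,
$\CP_n$ or $\CP_n^+$, with $\CP_6^+$ the only polygon arrangement in the Dunkl
case. For each of these, the modular elements listed in Theorem
\ref{thm:modular} for $k = 2, \ldots, \ell-1$ form a chain, so $\CA$ is
supersolvable. This proves the corollary, and the theorem for irreducible
arrangements.

The factors of a Dunkl arrangement are Dunkl arrangements, by Lemma
\ref{lem:dunkl}(iii). Arrangements of rank at most $2$ are supersolvable, and
a product is supersolvable exactly when its factors are,
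\cite[Prop.\ 2.5]{HR}. The theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:refl}]
The groups in (iii) have the arrangements $\CA(A_\ell)$ and
$\CA_\ell^\ell(r)$, so (iii) implies (i). Clearly (i) implies (ii).

Assume (ii), and take the roots of length $1$. In a decomposition of $\Phi$
the two summands would be orthogonal, by Lemma \ref{lem:dunkl}(ii), and hence
$W$-stable. So $\Phi$ is irreducible, and $\CA(W)$ is listed in Theorem
\ref{thm:modular}. By Lemma \ref{lem:dunkl} and a comparison of traces,
$\Omega_U$ is the scalar $|\Phi|/\ell$, and $\Omega_P$ is the scalar
$|\Phi_P|/2$ on each flat $P$ of rank $2$. So \eqref{eq:omega} shows that
\[
\nu(\alpha) := \sum_{P \ni \alpha} \left(|\Phi_P| - 2\right)
= \frac{2|\Phi|}{\ell} - 2
\]
for each root $\alpha$, the sum being over flats of rank $2$. For $\CP_6^+$
the right-hand side is $20/3$, which is absurd. For $\CA_\ell^j(r)$ with
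$j \ge 2$ we count
\[
\nu(x_1) = (\ell-1)(r-1) + j-1 \quad\text{and}\quad
\nu(x_1 - x_2) = r + (\ell-2)r ,
\]
so $j = \ell$. It remains to recover $W$ from its arrangement.

Let $\CA(W) = \CA(A_\ell)$, and let $s \in W$ be a reflection with root
$\alpha = x_a - x_b$. It permutes the root lines and acts trivially modulo
$\alpha$. So it preserves $\{x_i - x_a, x_i - x_b\}$ for each $i \ne a,b$.
Since $s\alpha \ne \alpha$, it exchanges these two forms. Hence $s$ is the
transposition of $a$ and $b$, and $W$ is of type $A_\ell$.

Let $\CA(W) = \CA_\ell^\ell(r)$. The lines $\BBC x_a$ are the only root lines
lying in two or more flats $P$ of rank $2$ with $|\Phi_P| \ge 4$. So $W$
consists of monomial matrices. A monomial reflection is either diagonal, or
exchanges some $x_a$ with a multiple of some $x_b$ and fixes the other
coordinates. Thus the non-diagonal reflections in $W$ generate $G(r,r,\ell)$.
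There are also diagonal reflections in $W$, and their eigenvalues lie in
$\mu_r$ because they preserve the arrangement. Therefore $W = G(r,p,\ell)$
with $p \ne r$.
\end{proof}

\begin{remark}
\label{rem:sharp}
All arrangements named in Theorem \ref{thm:super} are indeed Dunkl
arrangements. Each $\CA_\ell^j(r)$ is a restriction of a reflection
arrangement, \cite[Prop.\ 6.84]{OT}, so Lemma \ref{lem:dunkl} applies. For
$\CP_6^+$, use the notation from the proof of Lemma \ref{lem:dunkl3}, without
normalizing $\Omega_U$. Take $R = 1$, with weight $1$ at the vertices and
weight $3$ at the center. Let $|e|^2$ be $3$ for the directions of the sides
and $1$ for those of the short diagonals. Then $\Omega_F$ is a scalar on $F$,
and \eqref{eq:centroid} and \eqref{eq:length} hold. These are the required
conditions for all flats of rank $2$. By Theorem \ref{thm:super}, $\CP_6^+$ is
the exceptional supersolvable restriction $(E_7, A_2^2)$ with $13$ hyperplanes
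found in \cite{AHR}.

Outside the class of reflection arrangements, the dimension $1$ in Corollary
\ref{cor:dim1} cannot be replaced by any other. For $\ell \ge 4$, the
arrangement $\CA_\ell^{\ell-2}(r)$ has modular elements of every rank other
than $\ell-1$, by Theorem \ref{thm:modular}, but it is not supersolvable, see
\cite[\S 3]{AHR}.
\end{remark}

\begin{thebibliography}{dBPV26}

\bibitem[AHR14]{AHR}
N.~Amend, T.~Hoge, and G.~R\"ohrle,
\emph{Supersolvable restrictions of reflection arrangements},
J. Combin. Theory Ser. A \textbf{127} (2014), 336--352.

\bibitem[Bry75]{brylawski}
T.~Brylawski,
\emph{Modular constructions for combinatorial geometries},
Trans. Amer. Math. Soc. \textbf{203} (1975), 1--44.

\bibitem[CHL05]{CHL}
W.~Couwenberg, G.~Heckman, and E.~Looijenga,
\emph{Geometric structures on the complement of a projective arrangement},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{101} (2005), 69--161.

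\bibitem[Cra67]{crapo}
H.~Crapo,
\emph{A higher invariant for matroids},
J. Combin. Theory \textbf{2} (1967), 406--417.

\bibitem[CM19]{CM}
M.~Cuntz and P.~M\"ucksch,
\emph{Supersolvable simplicial arrangements},
Adv. in Appl. Math. \textbf{107} (2019), 32--73.

\bibitem[dBP24]{dBP}
M.~de Borbon and D.~Panov,
\emph{A Miyaoka--Yau inequality for hyperplane arrangements in
$\mathbb{CP}^n$}, arXiv:2411.09573.

\bibitem[dBPV26]{dBPV}
M.~de Borbon, D.~Panov, and A.~P.~Veselov,
\emph{Euclidean $\vee$-systems and real PK arrangements}, arXiv:2607.04859.

\bibitem[GP80]{GP}
J.~E.~Goodman and R.~Pollack,
\emph{On the combinatorial classification of nondegenerate configurations in
the plane}, J. Combin. Theory Ser. A \textbf{29} (1980), 220--235.

\bibitem[HR14]{HR}
T.~Hoge and G.~R\"ohrle,
\emph{Supersolvable reflection arrangements},
Proc. Amer. Math. Soc. \textbf{142} (2014), 3787--3799; arXiv:1209.1919.

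\bibitem[Jam86]{jamison}
R.~E.~Jamison,
\emph{Few slopes without collinearity},
Discrete Math. \textbf{60} (1986), 199--206.

\bibitem[OT92]{OT}
P.~Orlik and H.~Terao,
\emph{Arrangements of hyperplanes}, Springer-Verlag, 1992.

\bibitem[Sta72]{stanley}
R.~P.~Stanley,
\emph{Supersolvable lattices},
Algebra Universalis \textbf{2} (1972), 197--217.

\bibitem[Ung82]{ungar}
P.~Ungar,
\emph{$2N$ noncollinear points determine at least $2N$ directions},
J. Combin. Theory Ser. A \textbf{33} (1982), 343--347.

\bibitem[Ves99]{veselov}
A.~P.~Veselov,
\emph{Deformations of the root systems and new solutions to generalised WDVV
equations}, Phys. Lett. A \textbf{261} (1999), 297--302.

\bibitem[Zas75]{zaslavsky}
T.~Zaslavsky,
\emph{Facing up to arrangements: face-count formulas for partitions of space
by hyperplanes}, Mem. Amer. Math. Soc. \textbf{1} (1975), no.~154.

\end{thebibliography}

\end{document}
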